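\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\fK}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Hc}{\mathbf{H}}
\newcommand{\Pc}{\boldsymbol{\Pi}}
\newcommand{\Dpp}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\tot}{\mathrm{tot}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\pbw}{\mathrm{pbw}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
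\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The enveloping algebra of a dg manifold]{A short proof of the enveloping algebra theorem for dg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(\cM,Q)$ be a dg manifold. Cheng, Chen, and Ni identified its shifted vector fields, bracketed by the Atiyah class, with the free Lie algebra on its differential operators, and described the Hopf algebra of polydifferential operators as their universal enveloping algebra. We give a short proof based on one explicit homotopy. The proof does not use the Hochschild--Kostant--Rosenberg theorem, and it yields chain homotopy equivalences of dg modules. We also determine when the universal property survives the inversion of quasi-isomorphisms. It does whenever the tensor product does, but it fails for the dg manifold $\mathfrak{sl}_2[1]$.
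\end{abstract}

\maketitle

\noindent\hspace*{1cm}{\it Keywords:} Atiyah class, dg manifold, Hopf algebra, free Lie algebra, Dynkin operator.\\
\hspace*{1cm}{\it AMS subject classification (2020):} Primary 58A50; Secondary 16E45, 16T05, 17B01.

\tableofcontents

\section{Introduction}

A holomorphic vector bundle carries a holomorphic connection exactly when a cohomology class found by Atiyah \cite{Atiyah} vanishes. Kapranov \cite{Kapranov} recognized that, for the tangent bundle of a complex manifold $X$, this class is a Lie bracket on $T_X[-1]$ in the derived category. Ramadoss \cite{Ramadoss}, for smooth schemes, and Roberts and Willerton \cite{R-W} then identified the universal enveloping algebra of this Lie algebra with the Hochschild cochain complex. Chen, Sti\'enon, and Xu \cite{C-S-X} gave a version for Lie pairs.

A dg manifold is a $\mathbb{Z}$-graded manifold $\cM$ with a vector field $Q$ of degree $+1$ and square zero. Its Atiyah class $\alpha_{\cM}$ was studied by Mehta, Sti\'enon, and Xu \cite{M-S-X}, and the analogue of Ramadoss's theorem is the main result of Cheng, Chen, and Ni \cite[Theorem 1.1]{C-C-N}. It concerns three dg modules over $(C^\infty_{\cM},Q)$:
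\[
\fg=(\XX(\cM)[-1],\,L_Q),\qquad
\fL=(\tot\mathrm{L}(\Dpp^1),\,L_Q+d_H),\qquad
\cA=(\tot\Dpp,\,L_Q+d_H).
\]
These are the shifted vector fields, the free Lie algebra on the shifted differential operators, and the polydifferential operators. Write $\Mod$ for the category of dg modules, $\Hc$ for its quotient by chain homotopies, and $\Pc$ for its localization at the quasi-isomorphisms. The theorem of \cite{C-C-N} asserts that, in $\Pc$, the inclusion $\theta:\fg\to\fL$ is an isomorphism of Lie algebra objects, and that $\cA$ is a Hopf algebra object and the universal enveloping algebra of $\fg$.

The last assertion needs a qualification. The tensor product of dg modules descends to $\Hc$, but in general not to $\Pc$. In Section \ref{Sec:relation} we show that the universal property in $\Pc$ is \emph{false} for $\cM=\mathfrak{sl}_2[1]$. We therefore prove the whole theorem in $\Hc$, for every dg manifold. In $\Pc$ we prove the other assertions for every dg manifold, and the universal property for exactly those dg manifolds for which it is true.

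\begin{theorem}\emph{[see Section \ref{Sec:Lie}, Theorem \ref{main}]}\label{mainintro}
Let $(\cM,Q)$ be a dg manifold.
\begin{itemize}
\item[(1)] The inclusion $\theta$ is an isomorphism in $\Hc$, and the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\fg\otimes\fg \ar[r]^-{\alpha_{\cM}} \ar[d]_{\theta\otimes\theta} & \fg \ar[d]^{\theta}\\
\fL\otimes\fL \ar[r]^-{[\ ,\ ]} & \fL
}}
\end{equation}
commutes in $\Hc$. Hence $\theta$ is an isomorphism of Lie algebra objects in $\Hc$ and in $\Pc$.
\item[(2)] The dg module $\cA$ is a Hopf algebra object in $\Mod$, so the Hopf axioms hold in $\Hc$ and in $\Pc$. It is the universal enveloping algebra of $(\fg,\alpha_{\cM})$ in $\Hc$.
\item[(3)] Give $\Pc$ the derived tensor product, and let $P\to\fg$ be a K-flat resolution. Then $\cA$ is the universal enveloping algebra of $(\fg,\alpha_{\cM})$ in $\Pc$ if and only if $S(P)\to S(\fg)$ is a quasi-isomorphism. In that case it is also a Hopf algebra object for the derived tensor product. The condition holds if $\fg$ is K-flat, and in particular whenever the ordinary tensor product descends to $\Pc$.
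\end{itemize}
\end{theorem}

The proof in \cite{C-C-N} deduces the invertibility of $\theta$ from the Hochschild--Kostant--Rosenberg (HKR) theorem for dg manifolds \cite{L-S-X}. It obtains \eqref{square} by computing the Atiyah cocycle of the whole complex $\cA$, with the help of a shuffle formula proved in an appendix. For the universal property it refers to Ramadoss's argument.

We replace the first two steps by two formulas. On symbols, the map
\[
\ol{c_1}\cdots\ol{c_n}\longmapsto
\pm\bigl[\ol{c_1},\bigl[\ol{c_2},\dots,\bigl[\ol{c_{n-2}},\,\ol{c_{n-1}\odot\pi(c_n)}\,\bigr]\dots\bigr]\bigr],
\]
where $\pi$ takes the linear part, is a homotopy between the Euler operator of $\fL$ and the projection onto $\fg$. This makes $\theta$ invertible. The map $X\otimes Y\mapsto \pm(X\circ Y-\nabla_XY)$ is a homotopy for \eqref{square}. The universal property then takes a short induction. Apart from the definitions, these arguments need only the symbol isomorphism for differential operators and the classical Poincar\'e--Birkhoff--Witt (PBW) theorem. The HKR theorem comes out as a corollary.

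Several ingredients have predecessors. The cohomology of the free Lie algebra on a symmetric coalgebra is well known; see \cite[Appendix B]{D-R}, where it is deduced from the associative case. For the associative complex, explicit homotopies were constructed by De Wilde and Lecomte \cite{DW-L} and, through a global symbol calculus, by Dippell, Esposito, Schnitzer, and Waldmann \cite{D-E-S-W}; see also \cite{Getzler}. We have not seen the Lie formula above elsewhere, but its verification adapts the classical proof of the Dynkin--Specht--Wever lemma \cite[Theorem 1.4]{Reutenauer}. The operator $X\circ Y-\nabla_XY$ is the quadratic term of the formal exponential map \cite{L-S}, whose relation to the Atiyah cocycle is known from \cite{M-S-X,S-S-X}. Lemma \ref{reverse} is the ``reverse PBW theorem'' of Calaque and Grivaux \cite{C-G} (see also \cite{R-W} and \cite[\S7]{Grivaux}); we include a proof.

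Section \ref{Sec:dg} sets up polydifferential operators. Section \ref{Sec:free} constructs the homotopy and shows that $\theta$ is invertible. Section \ref{Sec:Lie} treats the Atiyah class and the universal property, and completes the proof. Section \ref{Sec:relation} contains the counterexample.

\subsection*{Terminology and notations}\

\smallskip
\textit{Field and ring.} The ground field $\fK$ is $\mathbb{R}$ or $\mathbb{C}$. Graded manifolds are finite dimensional. We write $R=C^\infty_{\cM}$ and $\XX=\XX(\cM)$.

\smallskip
\textit{Gradings.} Elements appearing in formulas are homogeneous, and $|x|$ is the total degree of $x$. The bracket $[\ ,\ ]$ is the graded commutator. A map $F$ of degree $r$ is $R$-linear if $F(fx)=(-1)^{r|f|}fF(x)$ for $f\in R$.

\smallskip
\textit{Tensor products.} Tensor products of modules are taken over $R$, and $\tau$ is the flip with its Koszul sign. We write $T(V)$ and $S(V)$ for the tensor and symmetric algebras, and $\odot$ for the product of $S(V)$. As a module, $S(V)$ is identified with the symmetric tensors in $T(V)$. Coproducts are written $c\mapsto c'\otimes c''$, with summation understood.

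\section{Dg manifolds and polydifferential operators}\label{Sec:dg}

\subsection{Dg modules}\label{Sec:modules}\

Fix a dg manifold $(\cM,Q)$. A \textbf{dg module} is a graded $R$-module with a differential $d$ of degree $+1$ such that $d(fx)=Q(f)x+(-1)^{|f|}f\,dx$. Chain homotopies are required to be $R$-linear. The categories $\Hc$ and $\Pc$ are called the \textbf{homology category} and the \textbf{homotopy category} in \cite{C-C-N}. The tensor product makes $\Hc$ symmetric monoidal.

The following standard facts \cite{Yekutieli} are needed only for the derived tensor product. A dg module $P$ is \textbf{K-flat} if $P\otimes-$ preserves quasi-isomorphisms. Every dg module has a K-flat resolution, and these resolutions define a symmetric monoidal product $\dotimes$ on $\Pc$. Through the natural maps $V\dotimes W\to V\otimes W$, associative and Lie algebra objects of $\Hc$, and their morphisms, give the same kind of structures in $(\Pc,\dotimes)$.

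\subsection{Differential operators}\

Let $\cD$ be the left $R$-module of differential operators on $\cM$. Let $\cD^{\leqslant n}$ be the submodule generated by composites of at most $n$ vector fields. We use three basic facts; see for instance \cite{L-S}.
\begin{itemize}
\item[(D1)] The $R$-module $\XX$ is projective. In particular it admits a connection.
\item[(D2)] Composition induces the symbol isomorphism $S^n(\XX)\cong\cD^{\leqslant n}/\cD^{\leqslant n-1}$.
\item[(D3)] The $R$-linear coproduct $\Delta:\cD\to\cD\otimes\cD$, defined by $c(fg)=(-1)^{|c''||f|}c'(f)c''(g)$, is given by the Leibniz rule
\[
\Delta(X_1\circ\dots\circ X_n)=\sum_{I\sqcup J=\{1,\dots,n\}}\pm X_I\otimes X_J .
\]
Here $X_I$ is the ordered composite of the $X_i$ with $i\in I$, and $\pm$ is the Koszul sign.
\end{itemize}
Thus $\Delta$ is cocommutative. The operator $[Q,-]$ preserves each $\cD^{\leqslant n}$, because it is a derivation that preserves $R$ and $\XX$.

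\subsection{The Hopf algebra of polydifferential operators}\

For $c\in\cD$, let $\ol c\in\cD[-1]$ be the corresponding element, so that $|\ol c|=|c|+1$ and $\ol{fc}=f\ol c$. Put $e=\ol{\id}$. The algebra of \textbf{polydifferential operators} is
\[
\cA=T(\cD[-1]),
\]
with the cup product written as juxtaposition. Elements of $\cD[-1]^{\otimes n}$ have \textbf{length} $n$, and elements of length one are called \textbf{generators}. Let $\fL\subset\cA$ be the Lie subalgebra that they generate.

The differential of $\cA$ is the derivation $d=L_Q+d_H$. Here $L_Qf=Q(f)$ and $L_Q\ol c=\ol{[Q,c]}$. The Hochschild differential is
\[
d_H=b-\ad_e,\qquad \ad_e=[e,-],
\]
where $b$ is the $R$-linear derivation of degree $+1$ given by
\begin{equation}\label{b}
b\,\ol c=(-1)^{|c'|}\,\ol{c'}\;\ol{c''}.
\end{equation}
These are the conventions of \cite[Sections 2 and 3]{C-C-N}, with the signs of the shift written out.

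The rule $u\otimes v\mapsto(-1)^{|u|}\ol u\,\ol v$ used in \eqref{b} satisfies
\begin{equation}\label{flip}
(1+\tau)(u\otimes v)\longmapsto(-1)^{|u|}[\ol u,\ol v].
\end{equation}
For $X,Y\in\XX$ we have $\Delta X=(1+\tau)(\id\otimes X)$ and $\Delta(X\circ Y)=(1+\tau)\bigl(\id\otimes (X\circ Y)+X\otimes Y\bigr)$. Together with $be=e^2$, this gives
\begin{equation}\label{loworder}
d_He=-e^2,\qquad d_H\ol X=0,\qquad d_H\ol{X\circ Y}=(-1)^{|X|}[\ol X,\ol Y].
\end{equation}
In particular $\fg=(\XX[-1],L_Q)$ is a dg submodule of $\cA$, contained in $\fL$.

\begin{lemma}\label{Hopf}
The differential $d$ preserves $\fL$, and $\cA$ is a Hopf algebra object in $\Mod$ in which the generators are primitive.
\end{lemma}

\begin{proof}
Since $\Delta=\frac12(1+\tau)\Delta$, Equation \eqref{flip} gives $b\,\ol c\in\fL$ (compare \cite[Proposition 3]{Ramadoss}). So the derivation $d$ sends generators into $\fL$, and therefore preserves $\fL$.

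As a tensor algebra, $\cA$ is a graded Hopf algebra over $R$ with primitive generators. Its coproduct $\widetilde\Delta$ is the shuffle coproduct. All elements of $\fL$ are primitive, and the antipode is $-1$ on $\fL$. Hence $\widetilde\Delta$, the counit $\varepsilon$, and the antipode commute with $d$ on $R$ and on generators. They are (anti)multiplicative and $d$ is a derivation, so they commute with $d$ everywhere.
\end{proof}

\section{The free Lie algebra and the HKR theorem}\label{Sec:free}

\subsection{A homotopy on symbols}\

By (D1) and (D2), the order filtration of $\cD$ splits. Fix an $R$-linear identification $\cD=\bigoplus_nS^n(\XX)$ that is the evident inclusion for $n\leqslant1$. Give $S^n(\XX)$ \textbf{weight} $n$. Then $\cA$ and $\fL$ are bigraded by weight and length, and $\fg$ is the part of weight one and length one. We write
\begin{itemize}
\item $\pi:S(\XX)\to\XX$ and $\varpi:\fL\to\fg$ for the projections;
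\item $N$ for the derivation of $\cA$ that multiplies elements of weight $n$ by $n$.
\end{itemize}

In this subsection, $c'\otimes c''$ denotes the coproduct $\Delta_0c$ of the symmetric algebra $S(\XX)$, for which $\XX$ is primitive. Define $b_0$ by \eqref{b} with $\Delta_0$ in place of $\Delta$, and put $\delta=b_0-\ad_e$. As in Lemma \ref{Hopf}, $b_0$ preserves $\fL$. For $X\in\XX$ we have $\Delta_0(c\odot X)=(1+\tau)\bigl(c'\otimes (c''\odot X)\bigr)$, so \eqref{flip} gives
\begin{equation}\label{bcX}
b_0\,\ol{c\odot X}=(-1)^{|c'|}\bigl[\ol{c'},\ol{c''\odot X}\bigr].
\end{equation}

Define an $R$-linear map $h:\cA\to\fL$ of degree $-1$ as follows. It vanishes in lengths $0$ and $1$, and
\begin{align}
h(\ol c\,\ol u)&=(-1)^{|c|}\,\ol{c\odot\pi u},\label{h2}\\
h(xy)&=(-1)^{|x|}[x,hy]\qquad\text{for $x$ a generator and $y$ of length $\geqslant2$.}\label{hrec}
\end{align}
By the Jacobi identity, the set of $x$ for which \eqref{hrec} holds for all such $y$ is closed under brackets. Hence \eqref{hrec} holds for every $x\in\fL$.

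\begin{lemma}\label{key}
On $\fL$ we have $\delta h+h\delta=N-\varpi$.
\end{lemma}

\begin{proof}
Put $F=b_0h+hb_0$. On generators, Euler's identity gives $F\ol u=\ol{u'\odot\pi u''}=N\ol u$. We claim that
\begin{equation}\label{Frec}
F(xy)=[x,Fy]\qquad\text{for $x$ a generator and $y$ of length $\geqslant1$.}
\end{equation}
Since $b_0y$ has length at least two, \eqref{hrec} gives $hb_0(xy)=h\bigl((b_0x)y\bigr)+[x,hb_0y]$. So the claim amounts to
\[
b_0h(xy)+h\bigl((b_0x)y\bigr)=[x,b_0hy].
\]
Suppose that $y$ has length at least two. By \eqref{hrec}, applied to $x$ and to $b_0x\in\fL$, the two terms on the left are
\[
(-1)^{|x|}[b_0x,hy]+[x,b_0hy]\qquad\text{and}\qquad-(-1)^{|x|}[b_0x,hy],
\]
as required. Suppose instead that $x=\ol c$ and $y=\ol u$. Then $hy=0$, and \eqref{bcX} gives
\[
h\bigl((b_0\ol c)\,\ol u\bigr)
=-(-1)^{|c''|}\bigl[\ol{c'},\ol{c''\odot\pi u}\bigr]
=-(-1)^{|c|}\,b_0\,\ol{c\odot\pi u}
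=-b_0h(\ol c\,\ol u).
\]
This proves the claim.

By the Jacobi identity again, \eqref{Frec} holds for every $x\in\fL$. For $x,y\in\fL$ it follows that
\[
F[x,y]=[x,Fy]-(-1)^{|x||y|}[y,Fx]=[Fx,y]+[x,Fy].
\]
Thus $F$ and $N$ are derivations of $\fL$ that agree on generators, and $F=N$ on $\fL$.

Finally, $h$ kills every word ending in $e$, because $\pi(\id)=0$. So $h[e,y]=h(ey)$. This equals $-[e,hy]$ if $y$ has length at least two, and $\varpi y$ if $y$ is a generator. Hence $\ad_eh+h\,\ad_e=\varpi$.
\end{proof}

\subsection{The inclusion $\theta$}

\begin{proposition}\label{theta}
The inclusion $\theta:\fg\to\fL$ is a homotopy equivalence of dg modules.
\end{proposition}

\begin{proof}
The weight zero part of $\fL$ is $\fL_0=Re\oplus Re^2$, since $[e,e]=2e^2$ and $[e,e^2]=0$. As $de=-e^2$, it is a dg submodule, contracted by $e^2\mapsto-e$, $e\mapsto0$. The map $h$ vanishes on the dg submodule $G=\fg\oplus\fL_0$. Therefore so does the morphism of dg modules
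\[
\Phi=dh+hd:\fL\to\fL .
\]

Call the sum of weight and length the \emph{size}. The operator $L_Q$ preserves length and does not raise weight. The operator $b-b_0$ raises length by one and, by (D3), strictly lowers weight. So $d-\delta$ does not raise size, while $h$ lowers size by one. By Lemma \ref{key},
\[
\Phi=N-\varpi+(\text{an operator that strictly lowers size}).
\]
On $\fL/G$ the map $\varpi$ is zero, and $N$ is invertible and preserves size. Hence the endomorphism $\Psi$ of $\fL/G$ induced by $\Phi$ is triangular with invertible diagonal, and is an automorphism.

Now $h\Psi^{-1}$ contracts $\fL/G$, and $\Phi\Psi^{-1}:\fL/G\to\fL$ is a section of the projection in $\Mod$. So $\fL\cong\fg\oplus\fL_0\oplus\fL/G$ as dg modules, and the last two summands are contractible.
\end{proof}

\subsection{The PBW map and the HKR map}\

The classical PBW theorem \cite[Appendix B]{Quillen} implies that, for a graded $\fK$-vector space $W$ with free Lie algebra $\mathrm{L}(W)\subset T(W)$, symmetrization $S(\mathrm{L}(W))\to T(W)$ is bijective. By extension of scalars the same holds for free $R$-modules. It then holds for projective $R$-modules, because a retract of an isomorphism is an isomorphism. Since $\cD[-1]$ is projective, the chain map
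\[
\pbw:S(\fL)\subset T(\fL)\xrightarrow{\ \text{product}\ }\cA
\]
is an isomorphism in $\Mod$.

\begin{corollary}\label{HKR}
The map $\hkr=\pbw\circ S(\theta):S(\fg)\to\cA$ is an isomorphism in $\Hc$.
\end{corollary}

\begin{proof}
By Proposition \ref{theta}, each $\theta^{\otimes n}$ is an isomorphism in $\Hc$. It commutes with the symmetrizer, so its direct summand $S^n(\theta)$ is an isomorphism too.
\end{proof}

\section{Lie structures}\label{Sec:Lie}

\subsection{The Atiyah class as a commutator}\

Choose a connection $\nabla$ on $\XX$. The \textbf{Atiyah class} $\alpha_{\cM}:\fg\otimes\fg\to\fg$ is the morphism of $\Hc$ represented by the \textbf{Atiyah cocycle} \cite[Section 4]{C-C-N}
\[
\alpha^\nabla(\ol X\otimes\ol Y)=(-1)^{|X|}\,\ol{(\partial\nabla)(X,Y)}.
\]
Here $\nabla(X,Y)=\nabla_XY$, and for any $\fK$-bilinear map $B:\XX\times\XX\to\cD$ of degree zero we put
\[
(\partial B)(X,Y)=[Q,B(X,Y)]-B([Q,X],Y)-(-1)^{|X|}B(X,[Q,Y]).
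\]

\begin{proposition}\label{Atiyah}
Diagram \eqref{square} commutes in $\Hc$.
\end{proposition}

\begin{proof}
Put $B(X,Y)=X\circ Y-\nabla_XY$. This expression is $R$-bilinear, since the two terms $X(f)Y$ in $B(X,fY)$ cancel. So
\[
k(\ol X\otimes\ol Y)=(-1)^{|X|}\,\ol{B(X,Y)}
\]
defines an $R$-linear map $\fg\otimes\fg\to\fL$ of degree $-1$. By \eqref{loworder}, $d_Hk(\ol X\otimes\ol Y)=[\ol X,\ol Y]$. Since $[Q,-]$ is a derivation of composition, $\partial B=-\partial\nabla$, and therefore
\[
(L_Qk+kL_Q)(\ol X\otimes\ol Y)=(-1)^{|X|}\,\ol{(\partial B)(X,Y)}=-\theta\alpha^\nabla(\ol X\otimes\ol Y).
\]
Adding the two identities gives $dk+kd=[\ ,\ ]\circ(\theta\otimes\theta)-\theta\circ\alpha^\nabla$.
\end{proof}

\subsection{Universal enveloping algebras}\

Let $\cC$ be a $\fK$-linear symmetric monoidal category in which idempotents split and countable direct sums exist and are preserved by $\otimes$. Both $(\Hc,\otimes)$ and $(\Pc,\dotimes)$ are examples; idempotents split because these categories are triangulated and have countable sums \cite{B-N}. Algebras in $\cC$ are associative and unital.

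\begin{definition}
A \textbf{universal enveloping algebra} of a Lie algebra object $\fl$ of $\cC$ is an algebra $U$ with a Lie morphism $i:\fl\to U$ such that every Lie morphism $\varphi:\fl\to K$ into an algebra equals $\varphi'i$ for a unique algebra morphism $\varphi':U\to K$.
\end{definition}

Let $T=\bigoplus_n\fl^{\otimes n}$. A morphism $\varphi:\fl\to K$ into an algebra extends uniquely to an algebra morphism $\varphi_T:T\to K$, with components $\varphi_n:\fl^{\otimes n}\to K$. Let $s_n$ be the symmetrizer of $\fl^{\otimes n}$, and let $j:S(\fl)\to T$ be the inclusion of the image of $\bigoplus_ns_n$.

\begin{lemma}[compare \cite{C-G}]\label{reverse}
Let $i:\fl\to U$ be a Lie morphism into an algebra. If $i_Tj:S(\fl)\to U$ is an isomorphism, then $U$ is the universal enveloping algebra of $\fl$, and it is a Hopf algebra object in which $\fl$ is primitive.
\end{lemma}

\begin{proof}
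Put $\sigma=j(i_Tj)^{-1}:U\to T$, so that $i_T\sigma=\id$ and $\sigma i_Tj=j$. Given a Lie morphism $\varphi:\fl\to K$, put
\[
\varphi'=\varphi_T\sigma,\qquad E=\varphi_T-\varphi'i_T .
\]
Then $Ej=0$, that is, $E_ns_n=0$ for all $n$. In particular $E_0=0$.

Let $\tau_r$ and $\beta_r$ be the flip and the bracket applied in positions $r,r+1$ of $\fl^{\otimes n}$. Since $\varphi$ is a Lie morphism, $\varphi_n(1-\tau_r)=\varphi_{n-1}\beta_r$. The same holds for $i$, so
\[
E_n(1-\tau_r)=E_{n-1}\beta_r\qquad(1\leqslant r<n).
\]
If $E_{n-1}=0$, then $E_n$ is invariant under all permutations, and $E_n=E_ns_n=0$. By induction $\varphi'i_T=\varphi_T$.

The components $n=0,1$ of this identity say that $\varphi'$ is unital and $\varphi'i=\varphi$. Writing $m$ for the products, we also get
\[
\varphi'm=\varphi'm(i_T\sigma\otimes i_T\sigma)=\varphi_Tm(\sigma\otimes\sigma)=m(\varphi'\otimes\varphi').
\]
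If $\psi$ is any algebra morphism with $\psi i=\varphi$, then $\psi i_T=\varphi_T$, so $\psi=\varphi_T\sigma=\varphi'$. This proves the universal property.

Let $\eta$ be the unit of $U$. The Lie morphisms $i\otimes\eta+\eta\otimes i$, $0$, and $-i$ extend to algebra morphisms from $U$ to $U\otimes U$, to the unit object, and to $U^{\mathrm{op}}$. The split epimorphism $i_T$ intertwines these with the coproduct, counit, and antipode of the Hopf algebra $T$, as one sees on $\fl$. So the Hopf axioms pass from $T$ to $U$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}\
\begin{itemize}
\item[(1)] The map $\theta:(\fg,\alpha_{\cM})\to(\fL,[\ ,\ ])$ is an isomorphism of Lie algebra objects in $\Hc$, and hence in $\Pc$.
\item[(2)] The dg module $\cA$ is a Hopf algebra object in $\Mod$, and is the universal enveloping algebra of $(\fg,\alpha_{\cM})$ in $\Hc$.
\item[(3)] Let $P\to\fg$ be a K-flat resolution. Then $\cA$ is the universal enveloping algebra of $(\fg,\alpha_{\cM})$ in $(\Pc,\dotimes)$ if and only if $S(P)\to S(\fg)$ is a quasi-isomorphism. In that case it is a Hopf algebra object in $(\Pc,\dotimes)$. The condition holds if $\fg$ is K-flat, and in particular if $\otimes$ descends to $\Pc$.
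\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) is Propositions \ref{theta} and \ref{Atiyah}. They also show that $\alpha_{\cM}$ satisfies the Lie axioms, since the bracket of $\fL$ does.

By (1), the inclusion $i:\fg\to\cA$ is a Lie morphism in $\Hc$. The map $i_Tj$ is $\hkr$, which is invertible by Corollary \ref{HKR}. So Statement (2) follows from Lemmas \ref{Hopf} and \ref{reverse}.

In $(\Pc,\dotimes)$ the tensor powers of $\fg$ are represented by the $P^{\otimes n}$, and $i_Tj$ is the composite
\[
S(P)\longrightarrow S(\fg)\xrightarrow{\ \hkr\ }\cA .
\]
It is invertible exactly when the first arrow is a quasi-isomorphism, and then Lemma \ref{reverse} applies. If $\fg$ is K-flat, we may take $P=\fg$. If $\otimes$ descends to $\Pc$, then it preserves quasi-isomorphisms, so every dg module is K-flat.

It remains to see that the condition in (3) is necessary. Here, and only here, we use the categorical PBW theorem (\cite[\S1.3.7]{D-M}, \cite{C-G}): in a category $\cC$ as above, every Lie algebra object $\fl$ has a universal enveloping algebra $U$, and $S(\fl)\to T\to U$ is an isomorphism. If $\cA$ has the universal property in $\Pc$, then $\cA\cong U$ as algebras under $\fg$, so $i_Tj$ is invertible.
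\end{proof}

\begin{remark}
A $\fK$-linear symmetric monoidal functor $\Hc\to\cC$ that preserves countable sums also preserves the hypothesis of Lemma \ref{reverse}. So, for every dg manifold, the universal property holds in each such localization of $\Hc$.
\end{remark}

\section{Relation with the statement of Cheng, Chen, and Ni}\label{Sec:relation}

The proof in \cite{C-C-N} passes from $\Mod$ to $\Pc$ without a hypothesis on the tensor product. The following example shows that a hypothesis is needed. It does not depend on which tensor product is used in $\Pc$, provided that morphisms of dg algebras count as algebra morphisms there.

\begin{proposition}\label{example}
Let $\fs=\mathfrak{sl}_2(\fK)$, and let $\cM=\fs[1]$ with the Chevalley--Eilenberg differential. Then $\id_{\cA}$ and $\eta\varepsilon$ are morphisms of dg algebras $\cA\to\cA$ that are distinct in $\Pc$, but whose restrictions to $\fg$ are equal in $\Pc$. Hence the uniqueness required of a universal enveloping algebra fails in $\Pc$.
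\end{proposition}

\begin{proof}
Write $C(\fs;V)$ for the Chevalley--Eilenberg complex with coefficients in $V$. Then
\[
R=C(\fs;\fK),\qquad\fg=C(\fs;\fs),\qquad S(\fg)=C(\fs;S(\fs)),
\]
where $\fs$ acts by the adjoint representation. A semisimple Lie algebra has no cohomology with coefficients in a nontrivial finite dimensional simple module \cite[Section 7.8]{Weibel}. So $\fg\cong0$ in $\Pc$, and any two morphisms out of $\fg$ agree there.

By Corollary \ref{HKR}, $H^0(\cA)\cong S(\fs)^{\fs}$. This space contains $1$ and the Casimir element, so it has dimension at least two. On the other hand, $H^0(\eta\varepsilon)$ factors through $H^0(R)=\fK$. Hence $\eta\varepsilon\neq\id_{\cA}$ in $\Pc$.
\end{proof}

In this example $\fg$ is acyclic while $\fg\otimes\fg$ is not, so the tensor product does not descend to $\Pc$. Statements (1) and (2) of Theorem \ref{main} still apply to it.

\end{document}
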